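\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Difficult Points of Definable Graph Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic polynomial is \#P-hard to evaluate at every point other than $0$, $1$ and $2$. Makowsky's difficult point conjecture predicts that a graph polynomial definable in monadic second-order logic which is hard at one point is hard outside a proper algebraic set. Behaviour of this kind has been established for a number of individual polynomials.

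We prove it, in an exact form, for every polynomial that counts homomorphisms to a family of graphs given by a quantifier-free interpretation in unordered sets. At each algebraic point evaluation is either in polynomial time or \#P-hard, and it is in polynomial time whenever closing a path of length three never changes the value. In all other cases it is hard. This follows from a dichotomy for graph parameters of finite connection rank that are homomorphism counts modulo infinitely many primes, which contains both Linial's theorem and the Dyer--Greenhill theorem. We also show that the conjecture is false in its full generality, unless ${\rm FP}=\#{\rm P}$: a definable polynomial can be hard at one algebraic point and easy at all the others.
\end{abstract}

\noindent
{\bf Subject classification (MSC 2020)} Primary: 05C31, 68Q17. Secondary: 05C60, 05C76, 03C13.

\section{Introduction}\label{sec:intro}

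The chromatic polynomial of a graph $F$ interpolates the numbers $\hom(F,K_n)$ of homomorphisms from $F$ to complete graphs. At most points its value does not count anything, but one may still ask how difficult that value is to compute. Linial~\cite{Lin} showed that the problem is \#P-hard except at $0$, $1$ and $2$. Jaeger, Vertigan and Welsh~\cite{JVW} found that the easy points of the Tutte polynomial likewise lie on a curve, apart from finitely many.

Makowsky~\cite{Mak08} conjectured that this is a general phenomenon. His {\em difficult point conjecture} says that a graph polynomial definable in monadic second-order logic (MSOL), if \#P-hard to evaluate at some point, is \#P-hard to evaluate at all points outside a proper algebraic set; see also~\cite{KMR,Mak24}. Supporting results were obtained for the interlace polynomial~\cite{BH}, the coloured Tutte polynomial~\cite{BDM}, the edge elimination polynomial~\cite{Hof} and the subgraph component polynomial~\cite{TAM}, each by reductions fitted to the polynomial at hand. Goodall, Hermann, Kotek, Makowsky and Noble~\cite{GHKMN} studied the question for generalized chromatic polynomials. They found infinitely many easy points for the harmonious chromatic polynomial, which however is not MSOL-definable~\cite{KM}.

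General classifications are known for homomorphisms to a fixed finite graph. This case was settled by Dyer and Greenhill~\cite{DG}, and then with weights by Bulatov and Grohe~\cite{BG} and by Cai, Chen and Lu~\cite{CCL}. These theorems do not apply to the chromatic polynomial at $1/2$, which is not the partition function of a finite weighted graph~\cite{FLS}. The same difficulty arises for the polynomials obtained, following de la Harpe and Jaeger~\cite{HJ}, by replacing $(K_n)$ with another family of graphs. Many such families are constructed in~\cite{GGN}, and Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO} give a general construction by quantifier-free interpretations.

We classify the complexity of evaluation, at every algebraic point, for all the polynomials obtained by quantifier-free interpretation in unordered sets (Theorem~\ref{thm:poly}). The easy points form an algebraic set with explicit equations, so the difficult point conjecture holds for this class. Among the special cases are the polynomials of Kneser graphs and generalized Johnson graphs, and the subgraph component polynomial. The theorem is deduced from a dichotomy for a class of graph parameters (Theorem~\ref{thm:main}).

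The obstacle to a general proof is cancellation. A reduction by interpolation must separate certain products of algebraic numbers, and at a special point two of them may coincide. We show that a harmful coincidence would, modulo a large prime, produce an automorphism of a direct power of a finite graph, and that no such automorphism exists. The prime serves only to prove that the reduction is correct. The reduction itself runs in characteristic zero and gives \#P-hardness.

Several ingredients come from earlier work. We use the graph algebras of Freedman, Lov\'asz and Schrijver~\cite{FLS}, and the elimination of automorphisms of order $p$ due to Faben and Jerrum~\cite{FJ}. Automorphisms of direct products play a part in the dichotomies of Dyer and Richerby~\cite{DR} and of Bulatov and Kazeminia~\cite{BK}, although we do not need either dichotomy.

Definability alone does not suffice for such a theorem. In Section~\ref{sec:further} we construct MSOL-definable polynomials with a prescribed set of easy points. This refutes the difficult point conjecture under the necessary assumption that ${\rm FP}\neq\#{\rm P}$.

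\section{Preliminaries}

All graphs are finite and undirected. Arguments of graph parameters and labelled graphs are simple, while targets of homomorphisms may have loops. We write $N(v)$ for the neighbourhood of $v$, which contains $v$ when $v$ has a loop. A {\em graph parameter} is an isomorphism-invariant function on simple graphs with values in a fixed number field, whose elements are represented by their coordinates over $\mathbb Q$. Hardness refers to polynomial-time Turing reductions. Counting independent sets in bipartite graphs is \#P-hard~\cite{PB}.

\subsection{Graph algebras}

A {\em $k$-labelled graph} has $k$ distinct vertices labelled $1,\dots,k$. It is {\em anchored} if each of its components contains a labelled vertex. The product $FF'$ of two $k$-labelled graphs is formed from their disjoint union by identifying vertices with equal labels and suppressing parallel edges.

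Extend a graph parameter $f$ linearly to $\Qb$-linear combinations of $k$-labelled graphs. The radical of the bilinear form $(x,y)\mapsto f(xy)$ is an ideal, and the quotient is a commutative algebra $\cA_k$ on which $f$ is still defined. We say that $f$ has {\em finite rank} if every $\cA_k$ is finite-dimensional.

Adding an isolated labelled vertex and forgetting the last label are adjoint operations for these forms. They therefore induce an algebra homomorphism $\cA_k\to\cA_{k+1}$ and an $\cA_k$-linear map $\tr:\cA_{k+1}\to\cA_k$, with $f(\tr x)=f(x)$. More generally, every injection $[k]\to[l]$ induces an algebra homomorphism $\cA_k\to\cA_l$.

\begin{definition}
A graph parameter $f$ is {\em residually finite} if for infinitely many primes $p$ the following holds. There are a valuation ring $\cO$ of $\Qb$ of residue characteristic $p$, containing all values of $f$, and a finite graph $H$ such that $f(F)\equiv\hom(F,H)$ modulo the maximal ideal of $\cO$ for every $F$. We call these primes {\em admissible}.
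\end{definition}

A fixed non-zero algebraic number is a unit in every valuation ring of sufficiently large residue characteristic. In particular, a residually finite parameter is multiplicative over disjoint unions.

\begin{definition}
A graph parameter $f$ is {\em rectangular} if $f(F+xy)=f(F)$ whenever $x$ and $y$ are the ends of a path with three edges in $F$.
\end{definition}

Equivalently, the labelled path $1234$ and the labelled cycle $1234$ are equal in $\cA_4$.

\subsection{Polynomials from interpretations}

For $\mathbf n\in\N^r$, let $\mathbf S_{\mathbf n}$ be the disjoint union of $r$ sets of sizes $n_1,\dots,n_r$, each marked by a unary relation and with no other structure. Fix quantifier-free formulas $\iota$ in $d$ variables and $\rho$ in $2d$ variables, where $\rho$ defines a symmetric relation on $d$-tuples. Let $G_{\mathbf n}$ be the graph whose vertices are the $d$-tuples of $\mathbf S_{\mathbf n}$ satisfying $\iota$, with adjacency given by $\rho$. We say that the family $(G_{\mathbf n})$ is {\em interpreted in sets}.

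The polynomiality in the next lemma is an instance of the interpretation method of~\cite{GNO}. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}\label{lem:int}
Let $(G_{\mathbf n})$ be interpreted in sets. For each $F$ there is a polynomial $P_F\in\mathbb Z[x_1,\dots,x_r]$ with $P_F(\mathbf n)=\hom(F,G_{\mathbf n})$ for all $\mathbf n\in\N^r$. For each $\mathbf a\in\Qb^r$, the parameter $F\mapsto P_F(\mathbf a)$ is residually finite and has finite rank.
\end{lemma}
\begin{proof}
Homomorphisms from $F$ are the tuples of length $d|V(F)|$ satisfying a quantifier-free formula. The truth of this formula depends only on the {\em pattern} of the tuple, that is, on the marks of its entries and the equalities between them. A pattern with $j_i$ distinct entries of mark $i$ has $\prod_i(n_i)_{j_i}$ realizations. This gives $P_F$.

The number field generated by $\mathbf a$ has infinitely many primes of degree one at which $\mathbf a$ is integral. Modulo each of them $\mathbf a$ is congruent to some $\mathbf n\in\N^r$, and then $P_F(\mathbf a)\equiv\hom(F,G_{\mathbf n})$ for all $F$. Extending the valuation to $\Qb$ gives residual finiteness.

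Let $b$ be the number of patterns of length $kd$. The number of homomorphisms from a $k$-labelled graph to $G_{\mathbf n}$ with prescribed images of the labelled vertices depends only on the pattern of those images. Hence the matrix $(P_{FF'}(\mathbf n))_{F,F'}$ has rank at most $b$. Its minors of order $b+1$ vanish on $\N^r$, so they vanish at $\mathbf a$.
\end{proof}

\section{Reduced graphs}

In this section $p$ is an odd prime, and a {\em weighted graph} is a graph $H$ with a function $w:V(H)\to\F_p$. Automorphisms are required to preserve weights. The weight of a tuple is the product of the weights of its entries.

For a $k$-labelled graph $F$ and $\mathbf u\in V(H)^k$, put
\[
\hom_{\mathbf u}(F,H)=\sum_\varphi\ \prod_{x\text{ unlabelled}}w(\varphi(x))\ \in\F_p,
\]
where $\varphi$ ranges over the homomorphisms sending the labelled vertices to $\mathbf u$. This is multiplicative in $F$, and $\hom(F,H)=\sum_{\mathbf u}w(\mathbf u)\hom_{\mathbf u}(F,H)$.

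\begin{definition}
A weighted graph is {\em reduced} if its weights are non-zero, distinct vertices have distinct neighbourhoods, and it has no automorphism of order $p$.
\end{definition}

Three operations leave all the values $\hom(F,H)\in\F_p$ unchanged: deleting a vertex of weight zero, merging two vertices with the same neighbourhood while adding their weights, and restricting to the fixed points of an automorphism of order $p$. So every graph has the same homomorphism numbers modulo $p$ as some reduced weighted graph. In a reduced graph $|\Aut(H)|$ is prime to $p$. Consequently
\begin{equation}\label{eq:orbit}
\text{every orbit of a subgroup of $\Aut(H)$ on $V(H)^k$ has non-zero total weight.}
\end{equation}

The following is a form of the modular Lov\'asz lemma of~\cite{FJ,GGR}. We include a proof since we allow loops and weights in $H$ but only simple graphs $F$.

\begin{lemma}\label{lem:lovasz}
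Let $H$ be reduced. If $\hom_{\mathbf u}(F,H)=\hom_{\mathbf u'}(F,H)$ for all anchored $k$-labelled graphs $F$, then an automorphism of $H$ sends $\mathbf u$ to $\mathbf u'$. Hence the functions $\mathbf u\mapsto\hom_{\mathbf u}(F,H)$, with $F$ anchored, span all $\Aut(H)$-invariant functions on $V(H)^k$.
\end{lemma}
\begin{proof}
A component without labels contributes a factor independent of $\mathbf u$, so the hypothesis holds for all $k$-labelled graphs. Regard the weights as integers between $1$ and $p-1$, and form an unweighted graph $\widehat H$ by replacing each vertex $v$ with $w(v)$ copies. Copies of $v$ and $v'$ are adjacent when $v'\in N(v)$. The order of $\Aut(\widehat H)$ is $|\Aut(H)|\prod_v w(v)!$, which is prime to $p$.

Expand $\widehat H$ to a structure $\mathbf B$ by $k$ unary relations, the $i$th consisting of the copies of the vertices in $N(u_i)$. Define $\mathbf B'$ in the same way from $\mathbf u'$. By hypothesis,
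\[
\hom(\mathbf F,\mathbf B)\equiv\hom(\mathbf F,\mathbf B')\pmod p
\]
for every loopless graph $\mathbf F$ with $k$ unary relations.

The congruence persists when $\mathbf F$ has loops. Replace each looped vertex by a loopless clique of $p$ copies, which inherit its neighbours and its unary relations. Rotating these cliques gives an action of a $p$-group on the homomorphisms, and the fixed points correspond to the homomorphisms from $\mathbf F$.

By M\"obius inversion over partitions of the domain of $\mathbf F$, the numbers of injective homomorphisms are congruent too. There are $|\Aut(\mathbf B)|\not\equiv0$ injective homomorphisms from $\mathbf B$ to itself, so there is one from $\mathbf B$ to $\mathbf B'$. By symmetry there is one in the other direction, and the two structures are isomorphic. An isomorphism induces an automorphism of $H$ sending $N(u_i)$ to $N(u'_i)$, and therefore $u_i$ to $u_i'$.

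Finally, the span in the statement is a unital algebra of invariant functions that separates orbits.
\end{proof}

We shall apply this lemma to powers of $H$. Write $\times$ for the direct product of graphs and $\Box$ for the Cartesian product. A graph is {\em thin} if distinct vertices have distinct neighbourhoods. The {\em sides} of a connected graph $C$ with at least one edge are its two colour classes if $C$ is bipartite, and the single set $V(C)$ otherwise. We need two results on products.

\begin{theorem}[Hammack and Imrich~\cite{HI}; see {\cite[Chapter 8]{HIK}}]\label{thm:skeleton}
To each graph $C$, possibly with loops, one can associate a simple graph $S(C)$ on $V(C)$, its Cartesian skeleton, with the following properties.
\begin{itemize}
\item Every automorphism of $C$ is an automorphism of $S(C)$.
\item If $C$ and $C'$ are thin and have no isolated vertices, then $S(C\times C')=S(C)\,\Box\,S(C')$.
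\item If $C$ is connected and has an edge, then the components of $S(C)$ are the sides of $C$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sabidussi, Vizing, Imrich, Miller; see {\cite[Chapter 6]{HIK}}]\label{thm:cartesian}
A connected simple graph is a Cartesian product of non-trivial prime graphs. Each of its automorphisms is a permutation of the coordinates followed by isomorphisms between the corresponding factors.
\end{theorem}

For a component $C$ of $H$ with at least one edge, let $C^{[N]}$ be the subgraph of the $N$th direct power of $C$ induced on the union of the sets $Z^N$, where $Z$ is a side of $C$. Give it the product weights. It is a union of components of the $N$th direct power of $H$. Hence, for anchored $F$, a rooted homomorphism number in $C^{[N]}$ is the product of the $N$ corresponding numbers in $H$.

\begin{lemma}\label{lem:power}
Let $H$ be reduced and let $\Aut(H)$ have $m$ orbits on $V(H)^2$. If $p>Nm$, then $C^{[N]}$ is reduced.
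\end{lemma}
\begin{proof}
The weights are non-zero. Neighbourhoods are products of non-empty neighbourhoods, so $C^{[N]}$ is thin. Let $\gamma$ be an automorphism with $\gamma^p=1$. Extended by the identity, it is an automorphism of the graph $C\times\dots\times C$ and hence of its skeleton. The one or two sets $Z^N$ are components of this skeleton. As $p$ is odd, $\gamma$ preserves each of them.

Let the component $S(C)[Z]$ have $c$ prime factors. An automorphism of $H$ taking a vertex of $Z$ into $Z$ acts on $S(C)[Z]$. By Theorem~\ref{thm:cartesian} it preserves the number of coordinates in which two vertices differ. This number takes $c+1$ values, so $c<m$.

The skeleton on $Z^N$ therefore has $Nc<p$ prime factors, and $\gamma$ permutes them trivially. Thus $\gamma=(\gamma_1,\dots,\gamma_N)$, where each $\gamma_i$ is a permutation of $V(C)$ preserving the sides and $\gamma_i^p=1$. Applying $\gamma$ to an edge between $(x,\dots,x)$ and $(y,\dots,y)$ shows that each $\gamma_i$ preserves adjacency.

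Since $\gamma$ preserves the product weights, the ratio $w(\gamma_ix)/w(x)$ is a constant $\lambda$ on each side. We have $\lambda^p=1$ in $\F_p$, so $\lambda=1$. Hence $\gamma_i$ extends by the identity to an automorphism of $H$ of order dividing $p$. It is trivial because $H$ is reduced.
\end{proof}

\section{Types by reduction modulo a prime}

From now until the end of Section~\ref{sec:dichotomy}, $f$ is a residually finite parameter of finite rank. For each odd admissible prime we fix a valuation ring $\cO$ and a {\em reduced} weighted graph $H$ representing $f$ modulo the maximal ideal.

A {\em $k$-type} is a unital algebra homomorphism $\cA_k\to\Qb$. The set of $k$-types is denoted by $X_k$. It does not depend on a prime, but the next lemma allows us to see it inside $H$.

\begin{lemma}\label{lem:types}
Fix $k$. The algebra $\cA_k$ is isomorphic to $\Qb^{X_k}$; let $e_\chi$, $\chi\in X_k$, be its primitive idempotents. For every sufficiently large admissible prime there is a bijection between $X_k$ and the orbits of $\Aut(H)$ on $V(H)^k$ with the following properties.
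\begin{itemize}
\item[(i)] If $\mathbf u$ is in the orbit of $\chi$, then $\chi(F)$ belongs to $\cO$ and reduces to $\hom_{\mathbf u}(F,H)$, for every $k$-labelled graph $F$.
\item[(ii)] The element $e_\chi$ is an $\cO$-linear combination of labelled graphs, and the corresponding combination of the functions $\hom_{\mathbf u}(F,H)$ is the indicator of the orbit of $\chi$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose labelled graphs $F_1,\dots,F_m$ forming a basis of $\cA_k$. The determinant of $(f(F_iF_j))$ is non-zero, so it is a unit of $\cO$ when $p$ is large. Every labelled graph then lies in $\Lambda=\bigoplus_i\cO F_i$, which is consequently an $\cO$-algebra.

Let $\F$ be the residue field. The form remains non-degenerate on $\Lambda\otimes\F$. So this algebra is the quotient of the $\F$-span of labelled graphs by the radical of $(F,F')\mapsto\hom(FF',H)$. By Lemma~\ref{lem:lovasz} and~\eqref{eq:orbit}, that quotient is also the algebra of invariant functions $V(H)^k\to\F$. In particular $\Lambda\otimes\F\cong\F^m$.

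It follows that the discriminant of the trace form of $\Lambda$ is a unit. Hence $\cA_k$ is semisimple and $|X_k|=m$. The types take values in $\cO$ on $\Lambda$, because $\Lambda$ is a finite $\cO$-module and $\cO$ is integrally closed. The square of $\det(\chi(F_i))$ is the discriminant, so the types give an isomorphism $\Lambda\cong\cO^{X_k}$. Reducing this isomorphism proves (i) and (ii).
\end{proof}

In the situation of (i) we say that $\mathbf u$ {\em has type} $\chi$. We shall use the following consequences.
\begin{itemize}
\item Distinct types have distinct reductions. So the type of a subtuple is the restriction of the type of the tuple.
\item An edge between two labelled vertices is idempotent. So a type has value $1$ or $0$ on it, according as the corresponding vertices of $H$ are adjacent or not.
\item We have $f(e_\chi)\neq0$, by~\eqref{eq:orbit}.
\item The values of the $k$-types on labelled graphs lie in one number field, as do the coefficients of the $e_\chi$ in the basis $F_1,\dots,F_m$.
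\end{itemize}

For a multiset $\nu\in\N^{X_5}$ and a $5$-labelled graph $g$, put
\[
\pi_\nu(g)=\prod_{\chi\in X_5}\chi(g)^{\nu(\chi)},
\]
with the convention $0^0=1$.

\begin{lemma}\label{lem:finite}
There are $5$-labelled graphs $g_1,\dots,g_s$ such that, for all $\nu$ and $\nu'$, if $\pi_\nu(g_i)=\pi_{\nu'}(g_i)$ for $1\leq i\leq s$ then $\pi_\nu=\pi_{\nu'}$.
\end{lemma}
\begin{proof}
Let $K$ be a number field containing the values of the $5$-types, and let $\omega$ be the number of its roots of unity. First include one graph for each set of the form $\{\chi:\chi(g)=0\}$. Agreement on these graphs implies that $\pi_\nu$ and $\pi_{\nu'}$ have the same zeros.

Now fix $Y\subseteq X_5$. Each $g$ on which no member of $Y$ vanishes defines a homomorphism $\mathbb Z^Y\to K^*$, namely $\xi\mapsto\prod_{\chi\in Y}\chi(g)^{\xi(\chi)}$. Let $M$ be a finite intersection of kernels of such homomorphisms, of least possible rank. Each of the homomorphisms has finite image on $M$, so each kernel contains $\omega M$. As $M/\omega M$ is finite, the intersection of all the kernels is the intersection of finitely many of them. Include the corresponding graphs, for every $Y$.

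Suppose that $\pi_\nu$ and $\pi_{\nu'}$ agree on all the chosen graphs, and let $Y$ be the union of the supports of $\nu$ and $\nu'$. Then $\nu-\nu'$ lies in all the kernels for $Y$. So $\pi_\nu(g)=\pi_{\nu'}(g)$ whenever these two numbers are non-zero.
\end{proof}

\begin{definition}
Let $\cY_0$ and $\cY_1$ be disjoint subsets of a set $\cY\subseteq X_5$. The triple $(\cY,\cY_0,\cY_1)$ is {\em detectable} if the following holds for all multisets $\nu,\nu'$ on $\cY$ of the same size with $\pi_\nu=\pi_{\nu'}$. If $\nu$ is supported on $\cY_0\cup\cY_1$, then so is $\nu'$, and $\nu(\cY_1)=\nu'(\cY_1)$.
\end{definition}

There are only finitely many triples. We can therefore fix an integer $N_0\geq2$, depending only on $f$, such that every triple that is not detectable has a counterexample $\nu,\nu'$ of size at most $N_0$.

\section{The dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:main}
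Let $f$ be a residually finite graph parameter of finite rank. If $f$ is rectangular, then it is computable in polynomial time. Otherwise it is \#P-hard to compute on simple graphs.
\end{theorem}

We treat the two cases in turn.

\subsection{Rectangular parameters}

By multiplicativity we may assume that the input $F$ is connected and has an edge. Repeatedly join the ends of paths with three edges. This does not change $f$.

If $F$ is bipartite, the process ends with the complete bipartite graph on the same colour classes. If $F$ is not bipartite, the final graph contains a triangle, since a longer shortest odd cycle would acquire a chord. A vertex adjacent to one vertex of a clique of size at least three is then adjacent to all of that clique. So the final graph is complete.

It follows that $f(F)$ equals the value of $f$ on a double star with the same class sizes, in the bipartite case. In the other case it equals the value on a triangle with $|V(F)|-3$ pendant edges at one vertex. These graphs are products of $O(|V(F)|)$ factors from a fixed finite set of $2$-labelled or $1$-labelled graphs. Their values are computed in polynomial time by multiplication in $\cA_2$ or $\cA_1$.

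\subsection{Four sets of types}

Suppose now that $f$ is not rectangular. Choose an odd admissible prime $p>N_0\dim\cA_2$ for which Lemma~\ref{lem:types} holds for all $k\leq6$. Some $4$-type distinguishes the labelled path $1234$ from the labelled cycle. So $H$ contains a walk $\mathbf t=(t_1,t_2,t_3,t_4)$ whose ends are not adjacent.

Put $L=N(t_2)$ and $R=N(t_3)$. Keeping $t_2,t_3,t_4$ fixed, choose $t_1\in L\setminus N(t_4)$ so that $N(t_1)\cap R$ is maximal under inclusion. Define
\begin{align*}
R_0&=N(t_1)\cap R, & L'&=\{v\in L:R_0\subseteq N(v)\},\\
L_0&=L'\cap N(t_4), & R'&=\{v\in R:L_0\subseteq N(v)\},\\
L_1&=L'\setminus L_0, & R_1&=R'\setminus R_0.
\end{align*}
We have $t_3\in L_0$, $t_1\in L_1$, $t_2\in R_0\subseteq R'$ and $t_4\in R_1$. By maximality, $N(v)\cap R=R_0$ for every $v\in L_1$. Consequently
\begin{equation}\label{eq:adj}
x\in L'\text{ and }y\in R'\text{ are adjacent unless }x\in L_1\text{ and }y\in R_1,\text{ in which case they are not.}
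\end{equation}

Let $\tau$ be the type of $\mathbf t$. The sets $L,L_0,L_1,R,R_0,R_1$ are invariant under the stabilizer of $\mathbf t$. They correspond, through the type of $(\mathbf t,v)$, to sets $\cL,\cL_0,\cL_1,\cR,\cR_0,\cR_1$ of $5$-types extending $\tau$.

Let $C$ be the component of $H$ containing $\mathbf t$. By Lemma~\ref{lem:power}, $C^{[N]}$ is reduced for $1\leq N\leq N_0$. Write $t_i^N=(t_i,\dots,t_i)$ and $\mathbf t^N=(t_1^N,\dots,t_4^N)$.

\begin{lemma}\label{lem:invariant}
An automorphism of $C^{[N]}$ fixing $\mathbf t^N$ preserves the set $(L')^N$, and it preserves the number of coordinates in $L_1$ of each member of this set. The same holds for $(R')^N$ and $R_1$.
\end{lemma}
\begin{proof}
Neighbourhoods in $C^{[N]}$ are products, and the sets $R_0$ and $L_0$ are non-empty. So the definitions of $L,R,R_0,L',L_0,R'$, applied in $C^{[N]}$ to $\mathbf t^N$, yield the $N$th powers of these sets. These powers are therefore preserved.

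By~\eqref{eq:adj}, a member of $(L')^N$ with $j$ coordinates in $L_1$ has exactly $|R_0|^j|R'|^{N-j}$ neighbours in $(R')^N$. This integer determines $j$, since $0<|R_0|<|R'|$. The argument for $(R')^N$ uses $0<|L_0|<|L'|$ in the same way.
\end{proof}

\begin{lemma}\label{lem:detect}
The triples $(\cL,\cL_0,\cL_1)$ and $(\cR,\cR_0,\cR_1)$ are detectable.
\end{lemma}
\begin{proof}
Suppose the first triple is not, and take a counterexample $\nu,\nu'$ of size $N\leq N_0$. Choose $v,v'\in L^N$ whose coordinates, together with $\mathbf t$, realize the multisets $\nu$ and $\nu'$. Reducing the identity $\pi_\nu=\pi_{\nu'}$ gives
\[
\hom_{(\mathbf t^N,v)}(g,C^{[N]})=\hom_{(\mathbf t^N,v')}(g,C^{[N]})
\]
for every anchored $g$. By Lemma~\ref{lem:lovasz}, an automorphism fixes $\mathbf t^N$ and sends $v$ to $v'$. Lemma~\ref{lem:invariant} now shows that $\nu,\nu'$ is not a counterexample. The second triple is treated identically.
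\end{proof}

If a $5$-type $\chi$ extends $\tau$, then $e_\chi=e_\tau e_\chi$. Hence $\tr e_\chi=\mu(\chi)e_\tau$ for a scalar $\mu(\chi)$. By Lemma~\ref{lem:types}, $\mu(\chi)$ reduces to the total weight of the vertices $v$ for which $(\mathbf t,v)$ has type $\chi$.

\begin{lemma}\label{lem:weights}
There are $5$-labelled graphs $h$ and $h'$ such that the four numbers
\[
\alpha_i=\sum_{\chi\in\cL_i}\mu(\chi)\chi(h),\qquad
\beta_i=\sum_{\chi\in\cR_i}\mu(\chi)\chi(h')\qquad(i=0,1)
\]
are non-zero. Moreover, among the types extending $\tau$, those outside $\cL$ vanish on $h$ and those outside $\cR$ vanish on $h'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:invariant}, the set $M=(L_0\times L_1)\cup(L_1\times L_0)$ is a non-empty union of orbits of the stabilizer of $\mathbf t^2$ in $\Aut(C^{[2]})$. Choose one of these orbits. Its total weight is non-zero by~\eqref{eq:orbit}. By Lemma~\ref{lem:lovasz}, its indicator is a linear combination of functions $v\mapsto\hom_{(\mathbf t^2,v)}(g,C^{[2]})$ with $g$ anchored. So for some anchored $h$,
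\[
\sum_{v\in M}w(v)\hom_{(\mathbf t^2,v)}(h,C^{[2]})\neq0.
\]
The left-hand side is the reduction of $2\alpha_0\alpha_1$. Thus $\alpha_0\alpha_1\neq0$.

Add to $h$ the edge between labels $2$ and $5$. This leaves its values on $\cL$ unchanged and makes it vanish on the other extensions of $\tau$. The graph $h'$ is obtained in the same way, using labels $3$ and $5$.
\end{proof}

\subsection{The reduction}

Let $B$ be a bipartite graph with colour classes $U$ and $V$. We compute its number of independent sets using an oracle for $f$.

Given $5$-labelled graphs $g$ and $g'$, form a $4$-labelled simple graph $B(g,g')$ as follows. Add four new labelled vertices to $B$. For each $x\in U$, attach a copy of $g$ by identifying its labels $1,\dots,4$ with the new vertices and its label $5$ with $x$. Attach a copy of $g'$ to each $y\in V$ in the same manner, and suppress parallel edges. Since $e_\tau$ is a fixed linear combination of graphs, the number $f(e_\tau B(g,g'))$ can be obtained with boundedly many oracle calls.

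To expand this number, label all the vertices of $B$ as well, and work in $\cA_{4+|U|+|V|}$. Let $e_\chi(x)$ be the image of $e_\chi$ under the map sending label $5$ to $x$. Substituting $g=\sum_\chi\chi(g)e_\chi$, and similarly for $g'$, gives
\begin{equation}\label{eq:expand}
f(e_\tau B(g,g'))=\sum_\sigma z_\sigma\prod_{x\in U}\sigma_x(g)\prod_{y\in V}\sigma_y(g'),
\qquad
z_\sigma=f\Bigl(e_\tau B\prod_{x\in U\cup V}e_{\sigma_x}(x)\Bigr).
\end{equation}
Here $\sigma$ assigns to each vertex of $B$ a $5$-type extending $\tau$; the other types are annihilated by $e_\tau$.

Take $g=h\,g_1^{j_1}\cdots g_s^{j_s}$ and $g'=h'g_1^{j'_1}\cdots g_s^{j'_s}$, with the graphs of Lemmas~\ref{lem:finite} and~\ref{lem:weights}. Only assignments with $\sigma(U)\subseteq\cL$ and $\sigma(V)\subseteq\cR$ contribute. Let $\nu$ and $\eta$ be the multisets of types that $\sigma$ assigns to $U$ and to $V$. The term of $\sigma$ in~\eqref{eq:expand} is
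\[
c_\sigma\prod_{i=1}^s\pi_\nu(g_i)^{j_i}\pi_\eta(g_i)^{j'_i},
\qquad\text{where}\quad
c_\sigma=z_\sigma\,\pi_\nu(h)\,\pi_\eta(h').
\]
The vectors $(\pi_\nu(g_i),\pi_\eta(g_i))_{i\leq s}$ can be listed in polynomial time, and there are at most $D=(|U|+|V|+1)^{2|X_5|}$ of them. Monomials with all exponents less than $D$ span all functions on a set of at most $D$ points. So, by letting the $2s$ exponents range from $0$ to $D-1$ and solving a linear system, we obtain for each vector the sum of the $c_\sigma$ over the assignments that give it. The queries have polynomial size, and the arithmetic takes place in a fixed number field on numbers of polynomial length.

By Lemma~\ref{lem:finite}, each vector determines $\pi_\nu$ and $\pi_\eta$. By Lemma~\ref{lem:detect}, it therefore determines whether
\begin{equation}\label{eq:good}
\sigma(U)\subseteq\cL_0\cup\cL_1\quad\text{and}\quad\sigma(V)\subseteq\cR_0\cup\cR_1,
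\end{equation}
and, if so, the numbers $\nu(\cL_1)$ and $\eta(\cR_1)$. Thus for all $j$ and $l$ we can compute the sum $Z_{j,l}$ of the $c_\sigma$ over the assignments satisfying~\eqref{eq:good} with $\nu(\cL_1)=j$ and $\eta(\cR_1)=l$.

It remains to evaluate $z_\sigma$ under~\eqref{eq:good}. Let $\chi\in\cL_0\cup\cL_1$ and $\psi\in\cR_0\cup\cR_1$. In $\cA_6$, multiplying $e_\chi(5)e_\psi(6)$ by the edge $56$ gives zero if $\chi\in\cL_1$ and $\psi\in\cR_1$, and changes nothing otherwise. Indeed, it suffices to check this on each $6$-type. Such a type is realized by a tuple of $H$, where the assertion is~\eqref{eq:adj}.

Hence $z_\sigma=0$ unless the vertices with types in $\cL_1\cup\cR_1$ form an independent set of $B$. If they do, all the edges of $B$ can be deleted from the expression for $z_\sigma$. Forgetting the labels of the vertices of $B$ one at a time then gives
\[
z_\sigma=f(e_\tau)\prod_{x\in U\cup V}\mu(\sigma_x).
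\]
Let $i_{j,l}(B)$ be the number of independent sets with $j$ vertices in $U$ and $l$ vertices in $V$. We conclude that
\[
Z_{j,l}=f(e_\tau)\,\alpha_0^{|U|-j}\alpha_1^{j}\,\beta_0^{|V|-l}\beta_1^{l}\;i_{j,l}(B).
\]
The constants $f(e_\tau),\alpha_0,\alpha_1,\beta_0,\beta_1$ are fixed and non-zero. So we recover every $i_{j,l}(B)$, and with them the number of independent sets of $B$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
Taking $f=\hom(\cdot,H)$ for a fixed graph $H$ gives the theorem of Dyer and Greenhill~\cite{DG}. This parameter is rectangular exactly when every walk of length three in $H$ has adjacent ends.
\end{remark}

\section{Difficult points of interpretations}

We now return to polynomials. Write $\mathsf P_4$ and $\mathsf C_4$ for the path and the cycle on four vertices.

\begin{theorem}\label{thm:poly}
Let $(G_{\mathbf n})$ be interpreted in sets, with homomorphism polynomials $P_F$. Let $E\subseteq\Qb^r$ be the common zero set of the polynomials $P_F-P_{F+xy}$, where $x$ and $y$ are the ends of a path with three edges in $F$.
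\begin{itemize}
\item[(i)] Computing $P_F(\mathbf a)$ from $F$ takes polynomial time if $\mathbf a\in E$, and is \#P-hard if $\mathbf a\notin E$.
\item[(ii)] Either $E=\Qb^r$, or $E$ is contained in the hypersurface $P_{\mathsf P_4}=P_{\mathsf C_4}$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:int} and Theorem~\ref{thm:main}. For (ii), the value of $P_{\mathsf P_4}-P_{\mathsf C_4}$ at $\mathbf n\in\N^r$ counts the walks of length three in $G_{\mathbf n}$ with non-adjacent ends. If this polynomial is non-zero, it defines a hypersurface containing $E$. If it is zero, then $\hom(\cdot,G_{\mathbf n})$ is rectangular for every $\mathbf n$, and all the polynomials defining $E$ vanish identically.
\end{proof}

Thus a polynomial in this class that has one difficult point has the behaviour predicted by the difficult point conjecture. In addition, each exceptional point is either easy or \#P-hard, according to the same criterion.

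\subsection{Concrete examples}

\subsubsection{Complete graphs}
For $G_n=K_n$ we have $P_{\mathsf P_4}-P_{\mathsf C_4}=x(x-1)(x-2)$. The graphs $K_0$, $K_1$ and $K_2$ give rectangular parameters, and we recover Linial's theorem.

\subsubsection{Kneser graphs and generalized Johnson graphs}
Fix $k\geq1$, and join two $k$-subsets of $[n]$ when the size of their intersection belongs to a prescribed set. Replacing subsets by injective $k$-tuples gives a family interpreted in sets, and multiplies $P_F$ by $k!^{|V(F)|}$. So each of these polynomials is either easy everywhere or \#P-hard at all but finitely many algebraic points.

For Kneser graphs, where adjacency means disjointness, the polynomial is easy at $0,1,\dots,2k$ and \#P-hard at every other algebraic point. To see this, work with tuples and let $a\in E$. Comparing $K_m$ with a triangle carrying $m-3$ pendant edges gives
\[
(a)_{km}=(a)_{3k}\,\bigl((a-k)_k\bigr)^{m-3}\qquad(m\geq3).
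\]
If $(a)_{3k}\neq0$, it follows that $(a-jk)_k=(a-k)_k$ for all $j\geq3$, which is impossible. So $a$ is a natural number. For $a\leq2k$ the Kneser graph is edgeless or a perfect matching. For $a>2k$ it has a walk of length three with non-adjacent ends.

\subsubsection{The subgraph component polynomial}
Tittmann, Averbouch and Makowsky~\cite{TAM} introduced
\[
Q(F;x,y)=\sum_{A\subseteq V(F)}x^{|A|}y^{c(F[A])},
\]
where $c$ counts components, and proved it hard to evaluate away from finitely many lines. It counts homomorphisms to the graph formed by $y$ disjoint cliques of size $x$ and one universal vertex, with a loop at every vertex (compare~\cite{GGN}). This family is interpreted in three sets, of sizes $x$, $y$ and $1$.

Joining the ends of the path $1234$ decreases $Q$ by $x^2y(y-1)(1+2x)$. If the edge $24$ is already present, the decrease is $x^2y(y-1)(1+x)$. Hence $Q$ is \#P-hard at every algebraic point with $xy(y-1)\neq0$. On the three remaining lines it equals $1$ or $(1+x)^{|V(F)|}$.

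\section{Going further: prescribing the easy points}\label{sec:further}

Let $\phi(A,B,I)$ be a first-order formula in the language of graphs with three set variables. Then
\begin{equation}\label{eq:msol}
\Phi(G;x)=\sum_{\substack{A,B,I\subseteq V(G)\\ G\models\phi(A,B,I)}}(-1)^{|B|}x^{|A|}
\end{equation}
is an MSOL-definable graph polynomial, of a particularly simple form. The harmonious chromatic polynomial is easy at each natural number because it vanishes there on all graphs with sufficiently many edges~\cite{GHKMN}. We show that a similar effect can be produced within~\eqref{eq:msol}, on any effectively given set of points.

\begin{theorem}\label{thm:spectrum}
Let $E$ be the set of roots of a recursively enumerable family of non-zero polynomials in $\mathbb Z[x]$. There is a polynomial $\Phi$ of the form~\eqref{eq:msol} whose evaluation takes polynomial time at each point of $E$ and is \#P-hard at each point of $\Qb\setminus E$.
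\end{theorem}
\begin{proof}
Fix a machine that enumerates the family and outputs the successive partial products. For $m\geq1$, consider the products output within $m$ steps whose degree and sum of absolute values of coefficients are both at most $m$. Let $Q_m$ be the last of these, or $1$ if there is none. Then $Q_m$ is computable in time polynomial in $m$. All its roots lie in $E$, and each point of $E$ is a root of $Q_m$ for all sufficiently large $m$.

A {\em record} is a relational structure consisting of a graph $\Gamma$ on $m\geq1$ vertices and a disjoint set $M$. Each $z\in M$ carries a sign $\varepsilon(z)$ and a subset $D(z)\subseteq V(\Gamma)$, encoded by a unary and a binary relation. We require that
\[
\sum_{z\in M}\varepsilon(z)x^{|D(z)|}=Q_m(x).
\]
Records can be recognized in polynomial time, and a record with a given graph $\Gamma$ can be constructed in polynomial time.

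By Fagin's theorem~\cite{Fag}, there is a first-order sentence $\psi$ in a larger finite signature whose finite models are expansions of records, and such that every record has an expansion satisfying $\psi$. The additional relations consist of a linear order and the computation table of the recognition algorithm. So such an expansion can be found in polynomial time.

Structures of this signature can be encoded by graphs. Take a vertex for each element and for each tuple in each relation. Join a tuple to its $i$th entry through a new vertex, for every $i$. Record the role of each of these vertices (element, relation symbol or position) by attaching to it a number of leaves, at least two, specific to that role. Decoding is a first-order interpretation $J$ of exponent one. It assigns to every graph $G$ a structure $J(G)$ on a subset of $V(G)$, and every structure is $J(G)$ for a graph $G$ that can be constructed in polynomial time.

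Let $\phi(A,B,I)$ express the following conditions:
\begin{itemize}
\item $J(G)\models\psi$;
\item $I$ consists of an independent set of $\Gamma$ and one element $z\in M$;
\item $A=D(z)$;
\item $B=\{z\}$ if $\varepsilon(z)=-1$, and $B=\emptyset$ otherwise.
\end{itemize}
These conditions are first-order. If $J(G)\not\models\psi$, then $\Phi(G;x)=0$. Otherwise
\[
\Phi(G;x)=Q_m(x)\,i(\Gamma),
\]
where $i(\Gamma)$ is the number of independent sets of $\Gamma$.

Fix $a\in E$. The value $\Phi(G;a)$ is zero unless $m$ is below a bound depending only on $a$, so it can be computed in polynomial time. If $a\notin E$, then $Q_m(a)\neq0$ for all $m$, and $\Phi(G;a)$ determines $i(\Gamma)$. Evaluation at $a$ is then \#P-hard.
\end{proof}

\begin{corollary}
There is an MSOL-definable graph polynomial that is \#P-hard to evaluate at $1$ and can be evaluated in polynomial time at each other algebraic point. In particular, the difficult point conjecture is false unless ${\rm FP}=\#{\rm P}$.
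\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:spectrum} to the family of all integer polynomials that do not vanish at $1$.
\end{proof}

\begin{remark}
The signs in~\eqref{eq:msol} are not needed for a counterexample. For the family $x+1,x+2,\dots$, every $Q_m$ has non-negative coefficients and we may take all the signs positive. The resulting polynomial is easy at the negative integers and hard at every other algebraic point.
\end{remark}

\section{Conclusion and open problems}

The polynomials of Theorem~\ref{thm:spectrum} are artificial, but they show that a general theorem on difficult points requires more than a definition in MSOL. Theorem~\ref{thm:main} gives a sufficient replacement: finite rank, together with being a homomorphism count modulo infinitely many primes.

The interpretations of~\cite{GNO} may also use linear orders, and our theorem does not cover all of those. Their polynomials can have unbounded denominators and infinite rank, so both hypotheses of Theorem~\ref{thm:main} may fail.

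\begin{problem}
Let $(G_n)$ be a quantifier-free interpretation in linearly ordered sets, and suppose that some $G_n$ has a walk of length three with non-adjacent ends. Is its homomorphism polynomial \#P-hard to evaluate at all but finitely many algebraic points?
\end{problem}

In another direction, we have used the fact that an edge is idempotent. With edge weights, rectangularity is no longer the right criterion, as the special points of the Tutte polynomial show.

\begin{problem}
Classify the parameters of finite rank that are congruent, modulo infinitely many primes, to partition functions of finite edge-weighted graphs.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BDM} M. Bl\"aser, H. Dell and J. A. Makowsky, Complexity of the Bollob\'as--Riordan polynomial. Exceptional points and uniform reductions, {\em Theory Comput. Syst.} 46 (2010).

\bibitem{BH} M. Bl\"aser and C. Hoffmann, On the complexity of the interlace polynomial, in: {\em Proc. STACS 2008}.

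\bibitem{BG} A. Bulatov and M. Grohe, The complexity of partition functions, {\em Theoret. Comput. Sci.} 348 (2005).

\bibitem{BK} A. Bulatov and A. Kazeminia, Complexity classification of counting graph homomorphisms modulo a prime number, in: {\em Proc. STOC 2022}.

\bibitem{CCL} J.-Y. Cai, X. Chen and P. Lu, Graph homomorphisms with complex values: a dichotomy theorem, {\em SIAM J. Comput.} 42 (2013).

\bibitem{DG} M. Dyer and C. Greenhill, The complexity of counting graph homomorphisms, {\em Random Structures Algorithms} 17 (2000).

\bibitem{DR} M. Dyer and D. Richerby, An effective dichotomy for the counting constraint satisfaction problem, {\em SIAM J. Comput.} 42 (2013).

\bibitem{FJ} J. Faben and M. Jerrum, The complexity of parity graph homomorphism: an initial investigation, {\em Theory Comput.} 11 (2015).

\bibitem{Fag} R. Fagin, Generalized first-order spectra and polynomial-time recognizable sets, in: {\em Complexity of Computation}, SIAM--AMS Proc. 7, 1974.

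\bibitem{FLS} M. Freedman, L. Lov\'asz and A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, {\em J. Amer. Math. Soc.} 20 (2007).

\bibitem{GGN} D. Garijo, A. Goodall and J. Ne\v{s}et\v{r}il, Polynomial graph invariants from homomorphism numbers, arXiv:1308.3999.

\bibitem{GGR} A. G\"obel, L. A. Goldberg and D. Richerby, Counting homomorphisms to square-free graphs, modulo 2, {\em ACM Trans. Comput. Theory} 8 (2016).

\bibitem{GHKMN} A. Goodall, M. Hermann, T. Kotek, J. A. Makowsky and S. D. Noble, On the complexity of generalized chromatic polynomials, {\em Adv. in Appl. Math.} 94 (2018); arXiv:1701.06639.

\bibitem{GNO} A. J. Goodall, J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, Strongly polynomial sequences as interpretations, arXiv:1405.2449.

\bibitem{HI} R. Hammack and W. Imrich, On Cartesian skeletons of graphs, {\em Ars Math. Contemp.} 2 (2009).

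\bibitem{HIK} R. Hammack, W. Imrich and S. Klav\v{z}ar, {\em Handbook of Product Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{HJ} P. de la Harpe and F. Jaeger, Chromatic invariants for finite graphs: theme and polynomial variations, {\em Linear Algebra Appl.} 226--228 (1995).

\bibitem{Hof} C. Hoffmann, A most general edge elimination polynomial -- thickening of edges, {\em Fund. Inform.} 98 (2010).

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, {\em Math. Proc. Cambridge Philos. Soc.} 108 (1990).

\bibitem{KM} T. Kotek and J. A. Makowsky, Connection matrices and the definability of graph parameters, {\em Log. Methods Comput. Sci.} 10 (2014).

\bibitem{KMR} T. Kotek, J. A. Makowsky and E. V. Ravve, A computational framework for the study of partition functions and graph polynomials, in: {\em Proc. 12th Asian Logic Conference}, World Scientific, 2013.

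\bibitem{Lin} N. Linial, Hard enumeration problems in geometry and combinatorics, {\em SIAM J. Algebraic Discrete Methods} 7 (1986).

\bibitem{Mak08} J. A. Makowsky, From a zoo to a zoology: towards a general theory of graph polynomials, {\em Theory Comput. Syst.} 43 (2008).

\bibitem{Mak24} J. A. Makowsky, Meta-theorems for graph polynomials, arXiv:2405.02617.

\bibitem{PB} J. S. Provan and M. O. Ball, The complexity of counting cuts and of computing the probability that a graph is connected, {\em SIAM J. Comput.} 12 (1983).

\bibitem{TAM} P. Tittmann, I. Averbouch and J. A. Makowsky, The enumeration of vertex induced subgraphs with respect to the number of components, {\em European J. Combin.} 32 (2011).

\end{thebibliography}
\end{document}
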